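\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Var}{\operatorname{Var}}

\title{A local Shearer-type inequality for the Poincar\'e constant\\ of convolution measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courtade bounded the Poincar\'e constant of a convolution by a weighted sum of Poincar\'e constants of sub-convolutions, taken over a cover of the index set. We show that this sum can be replaced by the largest directional variance plus a constant times the largest partial sum over the sets containing a single index. The bound is dimension-free, allows arbitrary overlaps, and does not require the individual measures to satisfy a Poincar\'e inequality. For every cover, it determines the largest possible Poincar\'e constant up to a universal factor. When no single sub-convolution dominates, we obtain the best coefficient, which is $2$. We also prove a linear stability estimate for Courtade's inequality for every cover whose sets have no common index, identify the equality cases for these covers, and find the exact optimal bound for two identically distributed summands.
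\end{abstract}

\section{Introduction}
For a Borel probability measure $\mu$ on $\R^d$, the Poincar\'e constant $C_p(\mu)$ is the least $C$ such that
\[
\Var_\mu(f)\le C\int|\nabla f|^2\,d\mu
\]
for every test function $f$. Our test functions are the $C^1$ functions with bounded gradient; when $\mu$ has a density, truncation and mollification show that locally Lipschitz functions give the same constant. Linear functions give $C_p(\mu)\ge\sigma^2(\mu)$, where $\sigma^2(\mu)$ is the largest eigenvalue of the covariance matrix.

Borovkov and Utev \cite{BU} observed that $C_p$ is subadditive under convolution. Courtade \cite[Theorem 1]{C} extended this to overlapping sums. Given measures $\mu_1,\dots,\mu_n$ and $S\subset[n]$, write $\mu_S$ for the convolution of $(\mu_i)_{i\in S}$. If each index belongs to at least $t$ members of a collection $\cC$, then
\begin{equation}\label{eq:courtade}
C_p(\mu_{[n]})\le\frac1t\sum_{S\in\cC}C_p(\mu_S).
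\end{equation}
The proof linearizes Shearer's entropy inequality. Courtade and Wang \cite{CW} later obtained the analogue for log-Sobolev constants, with general weights in place of $1/t$.

Gaussian measures can attain equality in \eqref{eq:courtade}, which suggests looking for an improvement when the right side exceeds the variance. For two summands, such improvements were found by Johnson \cite{J} on the line and by Courtade \cite[Theorem 3]{C} in all dimensions. The latter paper points out that its method does not seem to extend to \eqref{eq:courtade}. In a related direction, the Poincar\'e inequality has been combined with projections onto additive functions to study Fisher information, by Johnson and Barron \cite{JB} and, in dimension-free form, by Maitre \cite{M}. Those arguments need a Poincar\'e inequality for each summand, whereas in \eqref{eq:courtade} some or all of the $C_p(\mu_i)$ may be infinite.

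We improve \eqref{eq:courtade} in two ways. The first is a local inequality, a special case of which reads
\begin{equation}\label{eq:intro}
C_p(\mu_{[n]})\le\sigma^2(\mu_{[n]})+\frac4t\max_{i\in[n]}\sum_{S\in\cC:\,S\ni i}C_p(\mu_S).
\end{equation}
Matching examples exist for every collection $\cC$. The second is a stability estimate for \eqref{eq:courtade} itself, which contains both theorems of \cite{C} mentioned above. In place of Shearer's inequality, the proofs compare the Hoeffding decomposition of a function with that of its gradient. The main work is a combinatorial choice of weights that handles overlapping sets.

\section{Presentation of Results}

Throughout, $\mu_1,\dots,\mu_n$ are probability measures on $\R^d$, not all point masses, and $\cC$ is a collection of nonempty subsets of $[n]$ such that $C_S:=C_p(\mu_S)<\infty$ for $S\in\cC$. Sums over $S$ run over $\cC$. We fix a \emph{fractional cover}, meaning weights $r_S\ge0$ with $\sum_{S\ni i}r_S\ge1$ for all $i$, and set
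\[
\sigma^2=\sigma^2(\mu_{[n]}),\qquad B=\sum_Sr_SC_S,\qquad L=\max_{i}\sum_{S\ni i}r_SC_S,\qquad M=\max\Big\{L,\ \max_{S:\,r_S>0}C_S\Big\}.
\]
The weighted form of \eqref{eq:courtade} is $C_p(\mu_{[n]})\le B$.

\subsection{Local bounds on the Poincar\'e constant for convolution measures}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every fractional cover,
\begin{equation}\label{eq:main}
C_p(\mu_{[n]})\le\sigma^2+2M,
\end{equation}
and also
\begin{equation}\label{eq:refined}
C_p(\mu_{[n]})\le\max\Big\{4M,\ \sigma^2+\frac{2M}{B}(B-\sigma^2)\Big\}.
\end{equation}
In neither inequality can the coefficient $2$ be replaced by a smaller universal constant.
\end{theorem}

If $B\ge4M$, then $\sigma^2+\frac{4M}{B}(B-\sigma^2)\ge4M$. So \eqref{eq:refined} sharpens $C_p(\mu_{[n]})\le B$ to
\begin{equation}\label{eq:contract}
C_p(\mu_{[n]})-\sigma^2\le\min\Big\{1,\frac{4M}B\Big\}\,(B-\sigma^2).
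\end{equation}
In the setting of \eqref{eq:courtade}, if each index lies in at least $t$ and at most $t'$ sets, \eqref{eq:main} gives
\[
C_p(\mu_{[n]})\le\sigma^2+\frac{2t'}{t}\max_{S\in\cC}C_p(\mu_S),
\]
however many sets there are.

\begin{example}
Let $\cC$ consist of the lines of a projective plane on $n=q^2+q+1$ points, and suppose $C_S=1$ for every line. Then \eqref{eq:courtade} gives a bound of about $\sqrt n$, while \eqref{eq:main} gives $\sigma^2+2$. No two sets in this collection are disjoint.
\end{example}

\begin{example}\label{ex:iid}
Let $\nu_n$ be the law of $n^{-1/2}(X_1+\dots+X_n)$ for i.i.d.\ $X_i\sim\nu_1$. Applying \eqref{eq:contract} to all subsets of size $m\le n$ gives
\[
C_p(\nu_n)-\sigma^2(\nu_1)\le\frac{4m}{n}\big(C_p(\nu_m)-\sigma^2(\nu_1)\big).
\]
Next, let $\gamma_{\delta^2}=N(0,\delta^2\mathrm I)$. Take $n$ copies of $\nu_1$ and $k\le n$ copies of $\gamma_{\delta^2}$, and give each mixed pair weight $1/k$. Then \eqref{eq:main} yields
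\[
C_p(\nu_n\star\gamma_{k\delta^2/n})\le\sigma^2(\nu_1)+\frac{k\delta^2}{n}+\frac2k\,C_p(\nu_1\star\gamma_{\delta^2}).
\]
Courtade \cite[Example 2]{C} showed that vanishing regularization keeps the Poincar\'e constant bounded. Here it converges to $\sigma^2(\nu_1)$ when $k\to\infty$ and $k/n\to0$, even if $\nu_1$ is discrete, provided $C_p(\nu_1\star\gamma_{\delta^2})<\infty$.
\end{example}

We have $M=L$ when the weights are integers or the constants $C_S$ are all equal. In general, $M$ can be replaced by $L$ as follows.

\begin{theorem}\label{thm:L}
For every fractional cover:
\begin{enumerate}
\item[(a)] $C_p(\mu_{[n]})\le\sigma^2+4L$;
\item[(b)] $\sqrt{C_p(\mu_{[n]})}\le\sigma+\sqrt{2L}$;
\item[(c)] $C_p(\mu_{[n]})\le\sigma^2+2L$ whenever $\sigma^2\ge450L$.
\end{enumerate}
\end{theorem}

Part (a) contains \eqref{eq:intro}. We have not been able to decide whether the bound $\sigma^2+2L$ holds in the remaining case, where $M>L$ and $\sigma^2<450L$.

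\subsubsection{Optimality for every collection}
The local sum is the correct quantity for each individual collection. Fix $\cC$ with union $[n]$, positive numbers $(k_S)_{S\in\cC}$, and $v>0$. Let $\Phi$ be the supremum of $C_p(\mu_{[n]})$, over all dimensions and all measures with $\sigma^2(\mu_{[n]})\le v$ and $C_p(\mu_S)\le k_S$ for $S\in\cC$. Minimizing over fractional covers, put
\[
B^*=\min_r\sum_Sr_Sk_S,\qquad L^*=\min_r\max_i\sum_{S\ni i}r_Sk_S.
\]

\begin{theorem}\label{thm:extremal}
We have
\[
\max\{\min(v,B^*),\,L^*\}\le\Phi\le\min\{B^*,\,v+4L^*\}.
\]
The two bounds differ by a factor of at most $5$, and the lower bound holds already in dimension one.
\end{theorem}

\subsection{Stability of the Shearer-type inequality}

If some index belongs to every set of $\cC$, then $L^*=B^*$, and Theorem \ref{thm:extremal} gives $\Phi=B^*$ for every $v>0$. For such collections, small variance does not improve the bound $B^*$ at all. A common index is the only obstruction. For a probability vector $(\epsilon_S)_{S\in\cC}$, define
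\[
\kappa=\min_{i}\sum_{S\not\ni i}\epsilon_Sr_SC_S.
\]
The uniform choice gives $\kappa=(B-L)/|\cC|$.

\begin{theorem}\label{thm:stable}
For every fractional cover and every probability vector $(\epsilon_S)$,
\[
C_p(\mu_{[n]})\le B-\kappa\Big(1-\frac{\sigma^2}{B}\Big).
\]
\end{theorem}

For two summands with constants $C_1,C_2$, one can take $\kappa=C_1C_2/(C_1+C_2)$. The gain in \cite[Theorem 3]{C} is this $\kappa$ multiplied by $(1-x)^2/((1-x)^2+x)$, where $x=\sigma^2/C_p(\mu_1\star\mu_2)$. That factor is at most $1-x\le1-\sigma^2/B$. Thus Theorem \ref{thm:stable} is stronger even for two summands, with a linear gain in place of a quadratic one.

\begin{corollary}\label{cor:eq}
Suppose $r_SC_S>0$ for all $S\in\cC$ and no index lies in every set. Let $X_i\sim\mu_i$ be independent and $U_S=\sum_{i\in S}X_i$. Then $C_p(\mu_{[n]})=B$ if and only if there is a unit vector $e$ such that:
\begin{enumerate}
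\item[(i)] for each $S\in\cC$, $e\cdot U_S$ is Gaussian with variance $C_S$ and is independent of the projection of $U_S$ onto $e^\perp$;
\item[(ii)] $e\cdot X_i$ is almost surely constant whenever $\sum_{S\ni i}r_S>1$.
\end{enumerate}
\end{corollary}

In the notation of Example \ref{ex:iid}, Theorem \ref{thm:stable} applied to the subsets of size $n-1$ gives
\[
C_p(\nu_n)-\sigma^2(\nu_1)\le(1-n^{-2})\big(C_p(\nu_{n-1})-\sigma^2(\nu_1)\big).
\]
So, once finite, the Poincar\'e constant decreases strictly at every step of the central limit theorem unless it already equals the variance. We do not claim that this factor is optimal. For $n=2$ we can give the exact answer.

\begin{theorem}\label{thm:double}
If $\sigma^2(\nu_1)=1$, then
\begin{equation}\label{eq:double}
2C_p(\nu_2)-\sqrt{C_p(\nu_2)}\le C_p(\nu_1).
\end{equation}
This is optimal over the whole range: for every $z\ge1$ there is a sequence of measures $\nu_1$, in growing dimension, with $\sigma^2(\nu_1)=1$, $C_p(\nu_1)\to2z^2-z$ and $C_p(\nu_2)\to z^2$.
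\end{theorem}

\section{Proofs of main results}

\subsection{Two variance inequalities}

Let $X_i\sim\mu_i$ be independent, and write $X_S=(X_i)_{i\in S}$, $U_S=\sum_{i\in S}X_i$ and $U=U_{[n]}$. Each $X_i$ is square integrable, being an independent summand of a square integrable $U_S$. We may therefore assume $\EE X_i=0$. For a unit vector $e$,
\begin{equation}\label{eq:sigmaB}
\Var(e\cdot U)=\sum_i\Var(e\cdot X_i)\le\sum_Sr_S\Var(e\cdot U_S)\le B,
\end{equation}
so $0<\sigma^2\le B$.

We write $\|\cdot\|$ for the $L^2$ norm, and $\Var F=\|F-\EE F\|^2$ for a random vector $F$. For $x,y\ge0$ let $x:y=xy/(x+y)$, with $0:0=0$. This operation is homogeneous and nondecreasing in each variable, and in any Hilbert space
\begin{equation}\label{eq:par}
\min_\ell\big(x\|g-\ell\|^2+y\|\ell\|^2\big)=(x:y)\|g\|^2.
\end{equation}

Let $\EE_i$ denote integration over $X_i$. Given a test function $f$, put $F=\nabla f(U)$ and
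\[
f_A=\prod_{i\in A}(I-\EE_i)\prod_{i\notin A}\EE_i\,f(U),\qquad F_A=\prod_{i\in A}(I-\EE_i)\prod_{i\notin A}\EE_i\,F\qquad(A\subset[n]).
\]
These are the orthogonal components of Hoeffding \cite{H}, which Madiman and Barron \cite{MB} used for subset inequalities for Fisher information. They satisfy $\Var f(U)=\sum_{A\ne\emptyset}\|f_A\|^2$ and $\|F\|^2=\sum_A\|F_A\|^2$. The first lemma reduces our local bounds to a choice of weights.

\begin{lemma}\label{lem:crit}
Let $b(E)\ge0$ be given for $E\subset[n]$, and $a(S,E)\ge0$ for $S\in\cC$ disjoint from $E$. Suppose that for every nonempty $A\subset[n]$,
\begin{equation}\label{eq:cover}
\sum_{|S\cap A|\ge2}a(S,A\setminus S)+\sum_{i\in A}\Big[\Big(\sum_{S\cap A=\{i\}}a(S,A\setminus i)\Big):b(A\setminus i)\Big]\ge1,
\end{equation}
and that for every $A\subset[n]$,
\begin{equation}\label{eq:cost}
\sum_{S\cap A\ne\emptyset}C_S\,a(S,A\setminus S)+\Big[\Big(\sum_{S\cap A=\emptyset}C_S\,a(S,A)\Big):\big(\sigma^2b(A)\big)\Big]\le\Lambda.
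\end{equation}
Then $C_p(\mu_{[n]})\le\Lambda$.
\end{lemma}

\begin{proof}
Let $\theta_E$ be real numbers, and put $\ell_{i,E}=\theta_EX_i\cdot F_E$ for $i\notin E$. This variable lies in the Hoeffding space of $E\cup i$. Since $F_E$ is independent of $X_i$, and the covariance matrices of the $X_i$ sum to at most $\sigma^2\mathrm I$,
\begin{equation}\label{eq:lin}
\sum_{i\notin E}\|\ell_{i,E}\|^2\le\theta_E^2\sigma^2\|F_E\|^2.
\end{equation}

Fix $S\in\cC$ disjoint from $E$. The operator $\prod_{i\in E}(I-\EE_i)\prod_{i\notin S\cup E}\EE_i$ acts only on variables outside $S$. It therefore sends $f(U)$ to $g(U_S;X_E)$, where $g(\cdot\,;x_E)$ is a test function, and it commutes with differentiation because $\nabla f$ is bounded. Thus
\[
g(U_S;X_E)=\sum_{A\setminus S=E}f_A,\qquad\nabla g(U_S;X_E)=\sum_{A\setminus S=E}F_A.
\]
Conditionally on $X_E$, apply the Poincar\'e inequality for $\mu_S$ to $u\mapsto g(u;X_E)-\theta_EF_E\cdot u$, whose mean is $f_E$. Taking expectations and using orthogonality gives
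\begin{equation}\label{eq:block}
\sum_{\substack{A\setminus S=E\\|A\cap S|\ge2}}\|f_A\|^2+\sum_{i\in S}\|f_{E\cup i}-\ell_{i,E}\|^2\le C_S\Big((1-\theta_E)^2\|F_E\|^2+\sum_{\substack{A\setminus S=E\\A\ne E}}\|F_A\|^2\Big).
\end{equation}

Multiply \eqref{eq:block} by $a(S,E)$ and \eqref{eq:lin} by $b(E)$, and add all these inequalities. By \eqref{eq:par} and \eqref{eq:cover}, the left side is at least $\sum_{A\ne\emptyset}\|f_A\|^2$. On the right, $\theta_A$ appears only in the coefficient of $\|F_A\|^2$, and its optimal choice makes that coefficient equal to the left side of \eqref{eq:cost}.
\end{proof}

As in \cite{J,C}, stability will come from a gain proportional to $\Var\nabla f$. The next lemma exploits such a gain without reference to near-extremal functions.

\begin{lemma}\label{lem:mean}
Let $P,Q>0$, and suppose $\Var_\mu g\le P|\EE_\mu\nabla g|^2+Q\Var_\mu\nabla g$ for all test functions $g$. Put $v=\sigma^2(\mu)$. Then, for every $\lambda>1$,
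\[
\Var_\mu g\le\frac{\lambda v}{\lambda-1+v/P}\,|\EE_\mu\nabla g|^2+\lambda Q\Var_\mu\nabla g.
\]
\end{lemma}

\begin{proof}
Let $m=\EE_\mu\nabla g$, write $g=\theta m\cdot x+(g-\theta m\cdot x)$, and apply the hypothesis to the second summand. By \eqref{eq:par},
\[
\Var_\mu g\le\frac{\lambda}{\lambda-1}\theta^2v|m|^2+\lambda\big(P(1-\theta)^2|m|^2+Q\Var_\mu\nabla g\big).
\]
Now minimize over $\theta$.
\end{proof}

\subsection{Proof of the local bounds}

We need a notion of size for subsets of $[n]$ that is adapted to the cover. Suppose numbers $c_S,r_S$ satisfy
\begin{equation}\label{eq:cr}
0\le c_S\le r_S,\qquad\sum_{S\ni i}c_S\le1\le\sum_{S\ni i}r_S\quad\text{for all }i.
\end{equation}
For each $i$, choose $p_{S,i}\in[c_S,r_S]$, for $S\ni i$, with $\sum_{S\ni i}p_{S,i}=1$. Define
\[
w(A)=\sum_{S\cap A\ne\emptyset}\ \max_{i\in S\cap A}p_{S,i}.
\]
Then $w$ is nondecreasing and $w(\{i\})=1$. When a nonempty $A$ is fixed, we abbreviate
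\[
W=w(A),\qquad P_S=\max_{i\in S\cap A}p_{S,i}\in[c_S,r_S],\qquad u_i=\sum_{S\cap A=\{i\}}P_S.
\]

\begin{lemma}\label{lem:w}
Assume \eqref{eq:cr}, and let $A$ be nonempty.
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{S\cap A\ne\emptyset}\frac{c_S}{\max\{1,w(A\setminus S)\}}\le2$.
\item[(ii)] If $|A|\ge2$, then $u_i\le1\le w(A\setminus i)\le W-u_i$ for $i\in A$.
\item[(iii)] If $|A|\ge3$, then $\sum_{i\in A}u_i\le\frac32(W-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign the mass $P_T$ of each $T\in\cC$ meeting $A$ to an index attaining its maximum. This defines a measure $q$ on $A$ with $q(A)=W$ and $q(E)\le w(E)$ for $E\subset A$. Hence
\[
W\le w(A\setminus S)+q(A\cap S)\le\big(1+q(A\cap S)\big)\max\{1,w(A\setminus S)\}.
\]
The sum in (i) is therefore at most
\[
\frac1W\sum_{S\cap A\ne\emptyset}c_S+\frac1W\sum_{i\in A}q(\{i\})\sum_{S\ni i}c_S\le1+1.
\]
Part (ii) follows from the definitions. For (iii), fix $k\in A$. The sets containing $k$ contribute at least $1$ to $W$, so $\sum_{i\ne k}u_i\le W-1$. Summing over $k$ gives $(|A|-1)\sum_iu_i\le|A|(W-1)$.
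\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:refined}]
Rescale so that $M=1$. Then \eqref{eq:cr} holds with $c_S=r_SC_S$. It suffices to prove $C_p(\mu_{[n]})\le2\lambda$ in each of the cases
\[
\text{(I)}\quad1<\lambda\le2,\ \ 2\lambda\ge\sigma^2+2;\qquad\qquad\text{(II)}\quad\lambda\ge2,\ \ 2\lambda\ge\sigma^2+2(1-\sigma^2/B).
\]
Let $\eta=\max\{1,\lambda/2\}$. For nonempty $E$, put $\alpha(E)=\sum_{S\supset E}c_S\in[0,1]$. Set $h(E)=1$ if $|E|=1$, and $h(E)=1-\alpha(E)/2$ otherwise. We apply Lemma \ref{lem:crit} with $\Lambda=2\lambda$,
\[
a(S,\emptyset)=\lambda r_S,\qquad b(\emptyset)=\frac\lambda{\lambda-1},
\]
and, for $E\ne\emptyset$,
\[
a(S,E)=\frac{\eta\,r_S}{w(E)},\qquad\frac1{b(E)}=\begin{cases}1/h(E)&\text{in case (I)},\\2/h(E)-2/\lambda&\text{in case (II)}.\end{cases}
\]

\emph{Verification of \eqref{eq:cost}.} For $A=\emptyset$, the left side is $\lambda\sigma^2/(\lambda-1+\sigma^2/B)\le2\lambda$. Now let $A\ne\emptyset$ and $h=h(A)$. If $|A|=1$, the first sum is at most $\lambda\le2\eta$. If $|A|\ge2$, Lemma \ref{lem:w}(i) bounds it by $2\eta+(\lambda-\eta)\alpha(A)$. Either way, it is at most $2\lambda-2(\lambda-\eta)h$.

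It remains to bound the bracket by $2(\lambda-\eta)h$. In case (I), the bracket is at most $\sigma^2h\le2(\lambda-1)h$. In case (II), it is at most
\[
\frac{\lambda B}2:\big(\sigma^2b(A)\big)=\frac{\lambda h\,\sigma^2}{2\lambda-2h(1-\sigma^2/B)}\le\lambda h=2(\lambda-\eta)h.
\]

\emph{Verification of \eqref{eq:cover}.} For $|A|=1$, the left side is at least $\lambda:\frac\lambda{\lambda-1}=1$. Let $|A|\ge2$. We claim that the bracket indexed by $i$ is at least $h\,u_i/W$, where now $h=h(A\setminus i)$. We may assume $u_i>0$. By Lemma \ref{lem:w}(ii), $W/u_i\ge2$, and the reciprocal of the bracket is at most
\[
\frac{W-u_i}{\eta u_i}+\frac1{b(A\setminus i)}=\begin{cases}(W/u_i-1)+1/h&\text{in case (I)},\\[2pt]\frac2\lambda(W/u_i-2)+2/h&\text{in case (II)}.\end{cases}
\]
Both expressions are at most $W/(hu_i)$, which proves the claim.

Each $S$ with $|S\cap A|\ge2$ contributes at least $P_S/W$. If $|A|=2$, then every $h(A\setminus i)$ equals $1$, and these lower bounds sum to $1$.

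If $|A|\ge3$, choose $j\in A$ maximizing $\alpha(A\setminus j)$, and call the maximum $\alpha$. A set $S\supset A\setminus j$ has $|S\cap A|\ge2$ and $|A\setminus S|\le1$. Its contribution is therefore at least
\[
r_S\ge\frac{P_S}W+c_S\Big(1-\frac1W\Big).
\]
Adding up, the left side of \eqref{eq:cover} is at least
\[
1+\alpha\,\frac{W-1}W-\frac\alpha{2W}\sum_{i\in A}u_i,
\]
which is at least $1$ by Lemma \ref{lem:w}(iii).
\end{proof}

The optimality of the coefficient $2$ is proved in Section \ref{sec:sharp}.

\begin{proof}[Proof of Theorem \ref{thm:L}]
Rescale so that $L=1$.

(a) For each $i$, the sets $S\ni i$ with $C_S>2$ have total weight at most $1/2$. So $r'_S=2r_S\mathbf 1\{C_S\le2\}$ is a fractional cover, and its parameter $M$ is at most $2$. Apply \eqref{eq:main}.

(b) Set $\tau(\emptyset)=2$, and for $E\ne\emptyset$ define $\tau(E)$ by
\[
\sum_{S\cap E\ne\emptyset}r_S(\tau(E)-C_S)_+=1.
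\]
Since $\sum_{S\ni i}r_S(2-C_S)\ge1$, we have $\tau\le2$, and $\tau$ is nonincreasing in $E$. For $x\in(0,1)$, take $a(S,E)=r_S(\tau(E)-C_S)_+/x$ and $b\equiv1/(1-x)$. Then \eqref{eq:cover} holds, because $\tau(A\setminus S)\ge\tau(A)$ and $\frac px:\frac1{1-x}\ge p$ for $p\in[0,1]$.

To check \eqref{eq:cost}, fix $A\ne\emptyset$ and let $\tau=\tau(A)$. Let $\mathcal A$ consist of the sets $T$ meeting $A$ with $\phi_T:=\tau-C_T>0$, and let $R=\sum_{\mathcal A}r_T$. As $\sum_{\mathcal A}r_T\phi_T=1$, Cauchy--Schwarz gives
\[
\sum_{\mathcal A}r_TC_T\phi_T=\tau-\sum_{\mathcal A}r_T\phi_T^2\le\tau-1/R.
\]
Assign to each $T\in\mathcal A$ an index of $T\cap A$, and place mass $r_T(2-C_T)/R$ there. The resulting measure $q$ has total mass $2-\tau+1/R$.

Let $\delta_S=\tau(A\setminus S)-\tau$. In the identity $\sum_{\mathcal A}r_T(\phi_T+\delta_S)=1+\delta_SR$, the terms whose index lies outside $S$ sum to at most $1$, by the definition of $\tau(A\setminus S)$. The others sum to at most $Rq(A\cap S)$. Thus $\delta_S\le q(A\cap S)$, and
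\[
\sum_{S\cap A\ne\emptyset}r_SC_S(\tau(A\setminus S)-C_S)_+\le\tau-\frac1R+\sum_Sr_SC_S\,q(A\cap S)\le2.
\]
Lemma \ref{lem:crit} applies with $\Lambda=2/x+\sigma^2/(1-x)$, and we minimize over $x$.

(c) Let $2\lambda=\sigma^2+2$, so $\lambda\ge226$. Construct $w$ from $r'_S$ and $c'_S=r'_SC_S/2$, which satisfy \eqref{eq:cr}. Take
\[
\big(a(S,E),\,b(E)\big)=\begin{cases}\dfrac1{|E|+1}\Big(\lambda r_S,\ \dfrac{\lambda}{\lambda-1}\Big)&\text{if }|E|\le1,\\[8pt]\big(8r'_S/w(E),\ 3/7\big)&\text{if }|E|\ge2.\end{cases}
\]
For $|A|\le1$, \eqref{eq:cost} holds directly with $\Lambda=2\lambda$. For $|A|\ge2$, the sets meeting $A$ with $|A\setminus S|\le1$ have $a(S,A\setminus S)\le\lambda r_S|A\cap S|/|A|$, so they contribute at most $\lambda$ to the first sum. The other sets contribute at most $32$, by Lemma \ref{lem:w}(i). The total is at most $\lambda+32+\frac67\lambda\le2\lambda$.

We turn to \eqref{eq:cover}. For $|A|\le2$, put $y_i=\min\{1,\sum_{S\cap A=\{i\}}r_S\}$. The $i$th bracket is at least $y_i/|A|$. This suffices, since $y_i=1$ when $|A|=1$, and the first sum is at least $1-\min_iy_i$ when $|A|=2$.

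For $|A|\ge3$, let $p_i=u_i/W$ and $p_0=1-\sum_{i\in A}p_i$. Lemma \ref{lem:w} gives $\sum_{i\in A}p_i^2\le\frac32(W-1)/W^2\le\frac38$. Using $y\ge2p-p^2/y$ in each nonzero term, we bound the left side of \eqref{eq:cover} below by
\[
8p_0+\sum_{i\in A}\Big[(8p_i):\frac37\Big]\ge2-\frac18-\frac73\sum_{i\in A}p_i^2\ge1.\qedhere
\]
\end{proof}

\subsection{Proof of the stability estimates}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For each $T\in\cC$ we have
\begin{equation}\label{eq:oneblock}
\Var f(U)\le r_T\Var\big(\EE[f(U)|X_T]\big)+\sum_{S\ne T}r_S\,\EE\Var\big(f(U)\,|\,X_{[n]\setminus S}\big).
\end{equation}
Indeed, the first variance on the right sums $\|f_A\|^2$ over nonempty $A\subset T$, and the term indexed by $S$ sums it over all $A$ meeting $S$. Given $A\ne\emptyset$, pick $i\in A$, with $i\notin T$ if possible. Every set containing $i$ then counts $A$, so the coefficient of $\|f_A\|^2$ is at least $1$.

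Applying the Poincar\'e inequality to each term of \eqref{eq:oneblock} gives
\[
\Var f(U)\le r_TC_T\|\EE[F|X_T]\|^2+(B-r_TC_T)\|F\|^2=B\|F\|^2-r_TC_T\sum_{A\not\subset T}\|F_A\|^2.
\]
Average over $T$ with weights $\epsilon_T$. For nonempty $A$ we have $\sum_{T\not\supset A}\epsilon_Tr_TC_T\ge\kappa$, so
\[
\Var f(U)\le B|\EE F|^2+(B-\kappa)\Var F.
\]
If $\kappa=0$, we are done. Otherwise note that $\kappa\le B-L<B$, and use Lemma \ref{lem:mean} with $P=B$, $Q=B-\kappa$ and $\lambda=1+\sigma^2/Q-\sigma^2/B$. Both resulting coefficients equal $\lambda Q=B-\kappa(1-\sigma^2/B)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eq}]
Uniform $\epsilon$ gives $\kappa>0$, so $C_p(\mu_{[n]})=B$ if and only if $\sigma^2=B$. By \eqref{eq:sigmaB}, this happens exactly when some unit vector $e$ satisfies (ii) and $\Var(e\cdot U_S)=C_S$ for all $S$.

The latter condition implies (i) by the classical argument of \cite{BU,CL}. The function $e\cdot x$ is extremal for $\mu_S$, and a first variation gives $\EE[(e\cdot U_S)g(U_S)]=C_S\EE[\partial_eg(U_S)]$. Hence the characteristic function $\varphi$ of $U_S$ satisfies $\partial_e\varphi(\zeta)=-C_S(e\cdot\zeta)\varphi(\zeta)$. It follows that $\varphi(se+\zeta)=\exp(-C_Ss^2/2)\varphi(\zeta)$ for $\zeta\perp e$.
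\end{proof}

\begin{proof}[Proof of \eqref{eq:double}]
We may assume $K=C_p(\nu_1)<\infty$, and write $K=2z^2-z$ with $z\ge1$. Lemma \ref{lem:mean} with $P=Q=K$ shows that, for $s>K$,
\[
\Var_{\nu_1}g\le\frac s{s-K+1}|\EE_{\nu_1}\nabla g|^2+s\Var_{\nu_1}\nabla g.
\]
Take $n=2$. The gradient of $f_{\{i\}}$ is $F_\emptyset+F_{\{i\}}$. For these two functions, use $s=z^2(2z+1)/(z+1)>K$, for which the first coefficient is $z^2$.

The gradient of $f_{\{1,2\}}$ in $X_1$ is $F_{\{2\}}+F_{\{1,2\}}$, and symmetrically in $X_2$. Apply the inequality in each variable with $s=2z^2$, for which the first coefficient is $2z^2/(z+1)$, and average the two bounds. Altogether,
\[
\Var f(U)\le2z^2\big(\|F_\emptyset\|^2+\|F_{\{1,2\}}\|^2\big)+\frac{z^2(2z+1)+z^2}{z+1}\big(\|F_{\{1\}}\|^2+\|F_{\{2\}}\|^2\big)=2z^2\|F\|^2.
\]
Thus $1\le C_p(\nu_2)\le z^2$, which gives \eqref{eq:double}.
\end{proof}

\subsection{Proof of the optimality statements}\label{sec:sharp}

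\begin{proof}[Proof of Theorem \ref{thm:extremal}]
The upper bound follows from Theorems \ref{thm:L}(a) and \ref{thm:stable}. For a vector $(m_i)$, write $m(S)=\sum_{i\in S}m_i$. By linear programming duality, there are $v_i\ge0$ with $\sum_{i\in S}v_i\le k_S$ and $\sum_iv_i=B^*$. Gaussians with variances $v_i\min\{1,v/B^*\}$ show that $\Phi\ge\min(v,B^*)$.

By the minimax theorem, some probability vector $(e_i)$ satisfies $L^*=\min_r\sum_Sr_Sk_Se(S)$. Duality then gives $m_i\ge0$ with $m(S)\le k_Se(S)$ and $m([n])=L^*$. Add $\varepsilon>0$ to each $e_i$, so that $m(S)<k_Se(S)$ and $e([n])=1+n\varepsilon$.

For small $\delta>0$, let $X_i=\delta(Y_i+Z_i)$, with all variables independent. Here $Y_i$ is Poisson with mean $m_i$. With probability $\delta^2e_i$ the variable $Z_i$ is uniform on $[0,1]$, and otherwise it is $0$. Then $\sigma^2=O(\delta^2)$.

Fix $S$, and write $Y=\sum_{i\in S}Y_i$ and $Z=\sum_{i\in S}Z_i$. Let $\pi_k$ be the probability that exactly $k$ of these $Z_i$ are nonzero. As $\delta\to0$, we have $\pi_1\sim\delta^2e(S)$, and eventually $\pi_1\ge\pi_2\ge\cdots$. Let $(V_k)_{k\ge0}$ be the partial sums of i.i.d.\ uniform variables on $[0,1]$, independent of $Y$. For a test function $g$, set
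\[
J_k=\EE g'(Y+V_k)^2,\qquad\mathcal E=\EE g'(Y+Z)^2=\sum_k\pi_kJ_k.
\]
We shall use $(g(y+u)-g(y))^2\le\int_0^1g'(y+s)^2ds$ for $u\in[0,1]$. The Poisson Poincar\'e inequality \cite{K} gives
\[
\Var g(Y)\le m(S)\,\EE\big(g(Y+1)-g(Y)\big)^2\le m(S)J_1\le\frac{m(S)}{\pi_1}\mathcal E.
\]
Telescoping along $V_0,\dots,V_k$ and applying Cauchy--Schwarz gives
\[
\EE\big(g(Y+Z)-g(Y)\big)^2\le\sum_{k=1}^n\pi_k\,k\sum_{j=1}^kJ_j\le n^2\mathcal E.
\]
Hence $\sqrt{C_p(\mu_S)}\le\delta\big(\sqrt{m(S)/\pi_1}+n\big)\to\sqrt{m(S)/e(S)}$. All the constraints defining $\Phi$ therefore hold for small $\delta$.

Finally, let $Y,Z$ be the sums over $[n]$. Take test functions $g$ converging pointwise to the identity, with $g(0)=0$, $0\le g'\le1$, and $g'=0$ on the integers. Then $\EE g'(Y+Z)^2\le\mathbb P(Z\ne0)\le\delta^2e([n])$, while $\Var g(Y+Z)\to\Var(Y+Z)\ge m([n])$. So $C_p(\mu_{[n]})\ge L^*/(1+n\varepsilon)$, and we let $\varepsilon\to0$.
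\end{proof}

\begin{proof}[Optimality in Theorems \ref{thm:main} and \ref{thm:double}]
One family serves for both. Fix $\beta>0$ and let $m\to\infty$. Let $\xi$ be a standard Gaussian clipped to $[-m^{1/4},m^{1/4}]$, and let $\omega$ be independent and uniform on the unit sphere of $\R^m$. Put $\rho=1+\beta\xi/\sqrt m$, which tends to $1$ uniformly, and
\[
X=\big(\xi,\ \sqrt m\,\rho\,\omega,\ \beta\sqrt{m/2}\;\omega\omega^{\mathsf T}\big)\in\R\oplus\R^m\oplus\R^{m\times m}.
\]
The three components are uncorrelated, and their covariance operators have norms $1+o(1)$, $1+o(1)$ and $O(1/m)$. Thus $\sigma^2(X)\to1$.

The derivative of $X$ in $\xi$ is $(1,\beta\omega,0)$. The derivative in a unit direction tangent to the sphere is orthogonal to this vector and has squared length $m(\rho^2+\beta^2)$. Now $C_p(\xi)\le1$, since clipping is $1$-Lipschitz, and the sphere has Poincar\'e constant $1/(m-1)$. Tensorization and the chain rule give
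\[
C_p(X)\le1+\beta^2+o(1).
\]

Write points of the ambient space as $(y,\sqrt m\,p,\beta\sqrt{m/2}\,Q)$. At a sum of independent copies of $X$, we have $y=\sum\xi_i$, $p=\sum\rho_i\omega_i$ and $Q=\sum\omega_i\omega_i^{\mathsf T}$. The supports are compact, so polynomials may be used as test functions. The variables $\xi_i$ and $\zeta_{ij}=\sqrt m\,\omega_i\cdot\omega_j$, $i<j$, are centered and uncorrelated, with variances tending to $1$ and bounded fourth moments. Below, $\simeq$ means equality up to an additive constant and an error tending to $0$ in $L^2$.

\emph{Theorem \ref{thm:main}.} Take $n$ copies and the cover by singletons, so $M=L=C_p(X)$. For $f=y+\beta\sqrt m\,|p|^2/n$,
\[
f\simeq\Big(1+\frac{2\beta^2}n\Big)\sum_i\xi_i+\frac{2\beta}n\sum_{i<j}\zeta_{ij},\qquad\EE|\nabla f|^2\to1+\frac{4\beta^2}n.
\]
Therefore
\[
\liminf_{m\to\infty}C_p(\mu_{[n]})\ge\frac{n(1+2\beta^2/n)^2+2\beta^2(n-1)/n}{1+4\beta^2/n}=n+2\beta^2+O_\beta(1/n),
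\]
while $\sigma^2\to n$. Letting $m$, then $n$, then $\beta$ tend to infinity makes $(C_p(\mu_{[n]})-\sigma^2)/M$ tend to $2$, with $\sigma^2/M\to\infty$. This proves optimality in both \eqref{eq:main} and \eqref{eq:refined}.

\emph{Theorem \ref{thm:double}.} Gaussians settle $z=1$. For $z>1$, take two copies with $\beta^2=2z^2-z-1$, and consider
\[
g_0=y,\qquad g_1=\sqrt{m/8}\,|p|^2,\qquad g_2=\beta\sqrt m\,\Big(\tfrac12p^{\mathsf T}Qp-\tfrac12|p|^2-\tfrac14|Q|^2\Big).
\]
On the support of the sum, their ambient gradients are
\[
(1,0,0),\qquad(0,\ p/\sqrt2,\ 0),\qquad\big(0,\ \beta(Qp-p),\ (pp^{\mathsf T}-Q)/\sqrt2\big).
\]
With $s=\omega_1\cdot\omega_2$, we have
\[
Qp-p=s(\rho_2\omega_1+\rho_1\omega_2),\qquad|Q|^2=2+2s^2,\qquad pp^{\mathsf T}-Q=\omega_1\omega_2^{\mathsf T}+\omega_2\omega_1^{\mathsf T}+o(1).
\]
So the three gradients are asymptotically orthonormal in $L^2$. With $\bar\xi=(\xi_1+\xi_2)/\sqrt2$, the values satisfy
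\[
g_0=\sqrt2\,\bar\xi,\qquad g_1\simeq\beta\bar\xi+\zeta_{12}/\sqrt2,\qquad g_2\simeq\beta\zeta_{12}.
\]
Testing linear combinations shows that $\liminf C_p(\mu_{[2]})$ is at least the squared operator norm of
\[
\begin{pmatrix}\sqrt2&\beta&0\\0&1/\sqrt2&\beta\end{pmatrix}.
\]
This equals $\beta^2+x$, where $x$ is the larger root of $(x-2)(x-\frac12)=\beta^2/2$. That root is $x=z+1$, so the value is $2z^2$.

Let $\nu_1$ be the law of $X/\sigma(X)$. We have shown $\liminf C_p(\nu_2)\ge z^2$ and $\limsup C_p(\nu_1)\le2z^2-z$. By \eqref{eq:double}, both sequences converge to these values.
\end{proof}

\end{document}
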